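# Bounded edge weights for the 1-2-3 problem in hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the edges of every uniform hypergraph without isolated edges can be weighted from $\{1,\dots,27\}$ so that no edge is monochromatic under the weighted degrees. This answers a question of Kalkowski, Karoński and Pfender, whose bound was $\max\{5,r+1\}$ for $r$-uniform hypergraphs. We also prove a conjecture of Bennett, Dudek, Frieze and Helenius: in a twin-free $r$-uniform hypergraph, a number of weights depending only on $r$ suffices to give the vertices of each edge pairwise distinct weighted degrees. Our bound is $O(r^{5/2})$, against a known lower bound of $(1-o(1))r^2$.

## 1. Introduction

A hypergraph $H=(V,E)$ is finite, and its edges are distinct nonempty subsets of $V$. It is *$r$-uniform* if all edges have size $r$. An edge is *isolated* if it meets no other edge. Two vertices are *twins* if they lie in exactly the same edges. A *matching* is a set of pairwise disjoint edges. For $w:E\to\mathbb R$, put
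$$\sigma_w(v)=\sum_{e\ni v}w(e).$$
We call $w$ *weak* if $\sigma_w$ is non-constant on every edge, and *strong* if $\sigma_w$ is injective on every edge.

For graphs the two notions coincide. Karoński, Łuczak and Thomason [9] conjectured that weights $1,2,3$ suffice for every graph without isolated edges, and Keusch [10] proved this. For hypergraphs, two basic boundedness problems have remained open.

**The weak problem.** Kalkowski, Karoński and Pfender [7] proved that $\max\{5,r+1\}$ weights suffice if all edges have size at most $r$ and no edge consists of mutual twins. They showed that $r+1$ weights can be necessary for non-uniform hypergraphs. They asked whether an absolute constant suffices for uniform hypergraphs (see also [3, Section 1]). To our knowledge, $\max\{5,r+1\}$ has remained the best general bound in the uniform case for every $r\ge3$. Bennett, Dudek, Frieze and Helenius [3] showed that three weights can be necessary, and conjectured that three always suffice.

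**The strong problem.** Bennett, Dudek, Frieze and Helenius [3] also conjectured that for each $r\ge3$ there is a constant $k(r)$ such that every twin-free $r$-uniform hypergraph has a strong weighting from $\{1,\dots,k(r)\}$. They showed that two weights suffice for almost all $r$-uniform hypergraphs. They also showed that any such $k(r)$ is at least $(1-o(1))r^2$, and at least $r^2-r+1$ when $r-1$ is a prime power. We know of no previous upper bound, even for $r=3$.

We settle both problems.

**Theorem 1.** *For every $r\ge2$, every $r$-uniform hypergraph without isolated edges has a weak weighting from $\{1,\dots,27\}$.*

**Theorem 2.** *Let $r\ge2$, and let $H$ be a hypergraph whose edges have size at most $r$. Then $H$ has a weighting from $\{1,\dots,k\}$ in which any two non-twin vertices in a common edge have different sums. One may take either*

*(a) $k=4r^2(r-1)+1$, or*

*(b) $k\le Cr^{5/2}$, where $C$ is an absolute constant.*

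*In particular, the weighting is strong if $H$ is twin-free.*

The proofs of Theorems 1 and 2(a) are self-contained apart from Hall's theorem. Theorem 2(b) also uses the recently proved Komlós conjecture.

### Method and credit

Theorem 1 builds on the scheme that Bensmail, Hocquard, Lajou and Sopena [4], following Vučković [12], used for the multiplicative 1-2-3 Conjecture. They choose an extremal vertex partition, so that vertices have "upward" edges with which to adjust their values. They give different classes different arithmetic types. They then repair the conflicts between the last two classes by local switches. For general graphs, this leaves conflicts only on a matching [4, Theorem 3.1].

Section 2 carries this scheme over to hypergraphs, in a form where the exceptional matching is known before any weight is chosen. Section 3 supplies the additional ingredient: in a uniform hypergraph, such a matching can be dealt with in advance using only three weights. Section 4 combines the two.

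Theorem 2, proved in Section 5, shares only the outline of an extremal choice followed by switching. Its tools are Bang's argument for the plank problem [1] and Beck–Fiala rounding [2]. Bang's lemma has previously been combined with rounding in work on hyperplane covers of the cube [13]. The new step here is inequality (5), which is independent of the vertex degrees.

## 2. All edges but a matching

Let $H$ be $r$-uniform with $r\ge2$. Fix an inclusion-minimal set $A\subseteq V$ meeting every edge. Thus $V\setminus A$ is a maximal set containing no edge. By minimality, each $a\in A$ has an edge $g_a$ with
$$g_a\cap A=\{a\}.$$
These are our upward edges. Partition $E$ into
$$E_1=\{e:|e\cap A|=1\},\qquad E_2=\{e:|e\cap A|\ge2\}.$$

The first lemma is Kalkowski's algorithm [6], in the hypergraph form of [7], with the edges $g_a$ replacing vertex weights.

**Lemma 3.** *For every $b:V\to\mathbb R$ there is $z:E\to\{0,1,2\}$, with $z\le1$ on $E_1$, such that $b+\sigma_z$ is non-constant on every edge of $E_2$.*

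*Proof.* Write $A=\{a_1,\dots,a_n\}$. The *leading pair* of $e\in E_2$ is $(i,j)$, where $i<j$ are the two smallest indices of vertices in $e\cap A$. For each leading pair $(i,j)$ that occurs, choose one edge $e_{ij}$ having it. Initially set $z(e_{ij})=1$ for these edges and $z=0$ elsewhere. Call $b(v)+\sigma_z(v)$ the *value* of $v$.

We perform steps $j=1,\dots,n$. Step $j$ will preserve the values of $a_1,\dots,a_{j-1}$. It will make the value of $a_j$ different from that of $a_i$ for every leading pair $(i,j)$.

At the start of step $j$, each $e_{ij}$ still has weight $1$. For each leading pair $(i,j)$, the following switch is available:

- if $z(g_{a_i})=0$, set $z(g_{a_i})=1$ and $z(e_{ij})=0$;
- if $z(g_{a_i})=1$, set $z(g_{a_i})=0$ and $z(e_{ij})=2$.

Both edges meet $\{a_1,\dots,a_{j-1}\}$ only in $a_i$, so the switch preserves all earlier values. It changes the value of $a_j$ by $+1$ or $-1$.

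Switches for different $i$ use different edges. If there are $d$ switches, their subsets therefore produce $d+1$ different values at $a_j$. At most $d$ values must be avoided, so some subset works.

After step $n$, the two vertices of every leading pair have different values. ∎

In the next lemma it is important that $M$ does not depend on $b$.

**Lemma 4.** *There is a matching $M\subseteq E_1$ with the following property. For every $b:V\to\mathbb Z$ there is $y:E\to\{0,1,2,3\}$, zero on $E_2$, such that $b+\sigma_y$ is non-constant modulo $4$ on every edge of $E_1\setminus M$.*

*Proof.* We construct sets $T_i\subseteq V\setminus A$ and $P_i\subseteq E_1$ for $i=1,2,\dots$. Let $U_i$ be the set of edges of $E_1$ disjoint from $T_1\cup\dots\cup T_{i-1}$. If $U_i$ is a matching (possibly empty), put $M=U_i$ and stop. Otherwise there are two cases.

*Case 1: some $a\in A$ lies in at least two edges of $U_i$.* Let $F$ be the set of edges of $U_i$ containing $a$, and let $I=\bigcap_{e\in F}e$. Then $a\in I$ and $|I|<r$. Hence the sets $e\setminus I$, for $e\in F$, are nonempty and disjoint from $A$.

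Let $T_i$ be an inclusion-minimal set meeting all these sets. They have no common vertex, so $|T_i|\ge2$. By minimality, for each $t\in T_i$ there is $p_t\in F$ with $p_t\cap T_i=\{t\}$. Put $P_i=\{p_t:t\in T_i\}$.

*Case 2: no such $a$ exists.* Since $U_i$ is not a matching, two of its edges $e,e'$ share a vertex $t$. Here $t\notin A$, and $e,e'$ meet $A$ in different vertices. Put $T_i=\{t\}$ and $P_i=\{e,e'\}$.

In both cases $\emptyset\ne P_i\subseteq U_i\setminus U_{i+1}$, so the construction terminates. Put $W_i=A\cup T_1\cup\dots\cup T_i$, with $W_0=A$. The edges of $P_i$ avoid all earlier sets $T_j$, so we have:

$(*)$ The traces $e\cap W_i$, for $e\in P_i$, are distinct pairs. They form a star that has at least two leaves and contains every vertex of $T_i$.

The centre of the star is $a$ in Case 1 and $t$ in Case 2. Let $T=\bigcup_iT_i$. Every edge of $E_1\setminus M$ meets both $A$ and $T$.

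Now let $b$ be given. Call $v\in A\cup T$ *correct* if the residue of $b(v)+\sigma_y(v)$ modulo $4$ lies in
$$\{0,1\}\ \text{ when } v\in A,\qquad \{2,3\}\ \text{ when } v\in T.$$
It suffices to make all of $A\cup T$ correct. Start with $y=0$, and choose the weights $y(g_a)$ to make all of $W_0=A$ correct.

Suppose that all of $W_{i-1}$ is correct. We choose new weights on $P_i$. Within $W_i$, this affects only the vertices of the star in $(*)$.

For each leaf, two consecutive residues for the weight of its edge make it correct. There are at least two leaves, so these independent choices give at least three different residues at the centre. Only two residues are incorrect at the centre. Some choice therefore makes the whole star correct, and hence all of $W_i$. Induction on $i$ completes the proof. ∎

## 3. Dealing with a matching

One edge can meet $r$ members of a matching, so a direct greedy argument needs $r+1$ weights. The next lemma uses uniformity to make each edge responsible for at most two members.

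**Lemma 5.** *Let $H$ be $r$-uniform, and let $M'$ be a matching of $H$. Suppose that every vertex covered by $M'$ has degree at least $2$ in $H$. Then there is $x:E\to\{1,2,3\}$ such that $\sigma_x$ is non-constant modulo $3$ on every edge of $M'$.*

*Proof.* For $e\in M'$ and $f\in E$, define the smaller side of the partition of $e$ by $f$:
$$D(e,f)=\begin{cases}e\cap f&\text{if }|e\cap f|\le r/2,\\ e\setminus f&\text{otherwise.}\end{cases}$$
Then $|D(e,f)|\le\min\{r/2,\,|e\cap f|\}$. For $u,v\in e$, the edge $f$ contains exactly one of $u,v$ if and only if $D(e,f)$ does.

Put $\mu(f)=\sum_{e\in M'}|D(e,f)|$. Since $M'$ is a matching,
$$\mu(f)\le r. \tag{1}$$
For fixed $e\in M'$, the other members of $M'$ contribute at most $|f\setminus e|$ to $\mu(f)$. By uniformity, $|f\setminus e|=|e\setminus f|$. Hence
$$\mu(f)\le2|D(e,f)|\qquad\text{whenever }|e\cap f|>r/2. \tag{2}$$

Order the edges of $H$ as $f_1,\dots,f_m$ so that $\mu(f_1)\le\dots\le\mu(f_m)$. For $e\in M'$, put
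$$D_j(e)=\bigcup_{i\le j}D(e,f_i),\qquad N_j(e)=D_j(e)\setminus D_{j-1}(e),$$
where $D_0(e)=\emptyset$. Call $j$ *admissible for $e$* if $N_j(e)\ne\emptyset$ and $D_j(e)\ne e$. In that case $\mu(f_j)>0$, and we put
$$\lambda(e,j)=\frac{|N_j(e)|}{\mu(f_j)}.$$
Otherwise put $\lambda(e,j)=0$. Since $N_j(e)\subseteq D(e,f_j)$,
$$\sum_{e\in M'}\lambda(e,j)\le1\qquad\text{for every }j. \tag{3}$$

We claim that
$$\sum_{j=1}^m\lambda(e,j)\ge\frac12\qquad\text{for every }e\in M'. \tag{4}$$

Suppose first that $D_m(e)=e$, and let $k$ be least with $D_k(e)=e$. Since $|D(e,f_k)|\le r/2$, we have $|D_{k-1}(e)|\ge r/2$. Every $j<k$ with $N_j(e)\ne\emptyset$ is admissible. By (1), the sum in (4) is at least $|D_{k-1}(e)|/r\ge1/2$.

Suppose instead that there is a vertex $v\in e\setminus D_m(e)$. Then every $j$ with $N_j(e)\ne\emptyset$ is admissible. By the degree assumption, $v$ lies in an edge $f_k\ne e$. Since $v\in e\cap f_k$ but $v\notin D(e,f_k)$, we have $|e\cap f_k|>r/2$. So $D(e,f_k)=e\setminus f_k$, and this set is nonempty because $e$ and $f_k$ are distinct sets of equal size. The ordering of the edges and (2) give
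$$\sum_{j\le k}\lambda(e,j)\ge\frac{|D_k(e)|}{\mu(f_k)}\ge\frac{|D(e,f_k)|}{\mu(f_k)}\ge\frac12.$$
This proves (4).

By (3) and (4), for every $S\subseteq M'$ there are at least $|S|/2$ indices admissible for some member of $S$. Apply Hall's theorem with two copies of each index. It assigns to each $e\in M'$ an admissible index $j(e)$, with no index used more than twice.

For $e\in M'$ and $j=j(e)$, choose $u_e\in N_j(e)$ and $v_e\in e\setminus D_j(e)$. Then $f_j$ contains exactly one of $u_e,v_e$, while each $f_i$ with $i<j$ contains both or neither. Thus
$$\sigma_x(u_e)-\sigma_x(v_e)=\pm x(f_j)+\sum_{i>j}c_{e,i}\,x(f_i)$$
for some $c_{e,i}\in\{-1,0,1\}$.

Choose $x(f_m),x(f_{m-1}),\dots,x(f_1)$ in this order. When we reach $f_j$, each $e$ with $j(e)=j$ forbids the one residue of $x(f_j)$ that would make its difference zero modulo $3$. At most two residues are forbidden, so a value in $\{1,2,3\}$ is available. ∎

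## 4. Proof of Theorem 1

Take $A,E_1,E_2$ as in Section 2, and let $M$ be the matching of Lemma 4. Let $M'$ consist of the edges of $M$ that contain no vertex of degree $1$ in $H$. Choose successively:

1. $x$ by Lemma 5, applied to $M'$;
2. $y$ by Lemma 4, with $b=\lfloor\sigma_x/3\rfloor$;
3. $z$ by Lemma 3, with $b=(\sigma_x+3\sigma_y)/12$.

Put
$$w=x+3y+12z.$$
On $E_1$ we have $1\le w\le3+9+12=24$. On $E_2$ we have $1\le w\le3+0+24=27$. We check that $\sigma_w$ is non-constant on each edge $e$.

- If $e\in E_2$, then $\sigma_w/12=(\sigma_x+3\sigma_y)/12+\sigma_z$ is non-constant on $e$ by the choice of $z$.
- If $e\in E_1\setminus M$, then $\lfloor\sigma_w/3\rfloor\equiv\lfloor\sigma_x/3\rfloor+\sigma_y\pmod4$. This residue is non-constant on $e$ by the choice of $y$.
- If $e\in M'$, then $\sigma_w\equiv\sigma_x\pmod3$. This residue is non-constant on $e$ by the choice of $x$.
- If $e\in M\setminus M'$, then $e$ contains a vertex $v$ of degree $1$. Since $e$ is not isolated, it also contains a vertex $u$ of degree at least $2$. All weights are positive, so $\sigma_w(u)>w(e)=\sigma_w(v)$.

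Hence $w$ is weak. ∎

## 5. Proof of Theorem 2

Let all edges of $H$ have size at most $r$. Call two vertices *neighbours* if they lie in a common edge and are not twins. We first separate the sums of neighbours using real weights, and then round.

**Lemma 6.** *Let $s>0$ and $L=r(r-1)$. There is $x:E\to[1,\,2sL+1]$ such that $|\sigma_x(u)-\sigma_x(v)|\ge s$ for all neighbours $u,v$.*

*Proof.* Let $\chi_v\in\mathbb R^E$ be the indicator vector of the edges containing $v$. Let $\mathcal P$ contain one ordered pair $(u,v)$ for each unordered pair of neighbours. For $p=(u,v)\in\mathcal P$, put $a_p=\chi_u-\chi_v$. Then $a_p$ is nonzero, has entries in $\{-1,0,1\}$, and satisfies
$$\langle x,a_p\rangle=\sigma_x(u)-\sigma_x(v).$$
Writing $\|\cdot\|$ for the Euclidean norm, we claim that
$$\sum_{p\in\mathcal P}\frac{|a_p(e)|}{\|a_p\|^2}\le L\qquad\text{for every }e\in E. \tag{5}$$

Only pairs with exactly one vertex in $e$ contribute. Fix $u\in e$, and let $d$ be its degree. If $d=1$, then $u$ has no neighbour outside $e$, so assume $d\ge2$.

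For a neighbour $v\notin e$ of $u$, let $c_v$ be the number of edges containing both $u$ and $v$. None of these edges is $e$. Therefore
$$1\le c_v\le d-1,\qquad \sum_v c_v\le(d-1)(r-1),$$
where the sum is over the neighbours of $u$ outside $e$. Moreover $\|\chi_u-\chi_v\|^2\ge d-c_v$, and
$$c_v(d-c_v)-(d-1)=(c_v-1)(d-1-c_v)\ge0.$$
It follows that
$$\sum_v\frac1{\|\chi_u-\chi_v\|^2}\le\sum_v\frac1{d-c_v}\le\sum_v\frac{c_v}{d-1}\le r-1.$$
Summing over the at most $r$ vertices $u\in e$ proves (5).

We now use Bang's argument. For signs $\varepsilon\in\{-1,1\}^{\mathcal P}$, consider
$$x=(sL+1)\mathbf 1+s\sum_{p\in\mathcal P}\varepsilon_p\frac{a_p}{\|a_p\|^2}.$$
By (5), all its entries lie in $[1,2sL+1]$. Choose the signs to maximise $\|x\|^2$. Reversing one sign $\varepsilon_p$ changes $\|x\|^2$ by
$$\frac{4s}{\|a_p\|^2}\bigl(s-\varepsilon_p\langle x,a_p\rangle\bigr).$$
This change cannot be positive. Hence $\varepsilon_p\langle x,a_p\rangle\ge s$ for every $p$. ∎

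For part (b) only, we use the following theorem. It was conjectured by Komlós and proved in 2026 by Guo, Fang and Lu [5]. Karingula and Lovett [8] gave an elementary proof.

**Vector balancing theorem.** *There is an absolute constant $K$ such that, for any $v_1,\dots,v_m\in\mathbb R^n$ of Euclidean norm at most $1$, there are signs $\delta_i\in\{-1,1\}$ with $\|\sum_i\delta_iv_i\|_\infty\le K$.*

The two rounding arguments below are standard [2, 11]. We include them for completeness.

**Lemma 7.** *Let $k$ be a positive integer and $x:E\to[1,k]$. Let either (a) $\rho=r$, or (b) $\rho=\lceil K\sqrt r\rceil+1$. Then there is $w:E\to\{1,\dots,k\}$ with $|\sigma_w(v)-\sigma_x(v)|<\rho$ for every vertex $v$.*

*Proof.* (a) Call an edge *floating* if its current weight is not an integer. Call a vertex *heavy* if it lies in more than $r$ floating edges. While floating edges exist, double counting shows that there are fewer heavy vertices than floating edges. So there is a nonzero vector $h$, supported on the floating edges, with $\sigma_h(v)=0$ for every heavy $v$.

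Move the weights in direction $h$ until some floating weight first becomes an integer, and repeat. Integer weights are never changed, so the process terminates. Each weight ends at the floor or ceiling of its original value.

The sum at a vertex stays fixed while the vertex is heavy. From the moment it is not heavy, at most $r$ of its edges change, each by a net amount less than $1$. Its final error is therefore less than $r$.

(b) First perturb $x$ within $[1,k]^E$ so that all weights are dyadic rationals and every vertex sum changes by less than $1$.

Suppose all weights are multiples of $2^{-j}$, where $j\ge1$. Let $F$ be the set of edges whose weights are odd multiples of $2^{-j}$. Their incidence vectors in $\mathbb R^V$ have norm at most $\sqrt r$. By the vector balancing theorem, there are signs $\delta_e$ for $e\in F$ with
$$\Bigl|\sum_{e\in F,\ e\ni v}\delta_e\Bigr|\le K\sqrt r\qquad\text{for every }v.$$
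Add $2^{-j}\delta_e$ to the weight of each $e\in F$. All weights are now multiples of $2^{-(j-1)}$, and they remain in $[1,k]$.

Repeat until all weights are integers. The total error at any vertex is less than $1+K\sqrt r\sum_{j\ge1}2^{-j}\le\rho$. ∎

*Proof of Theorem 2.* Take either value of $\rho$ from Lemma 7. Apply Lemma 6 with $s=2\rho$ to obtain $x:E\to[1,k]$, where
$$k=4\rho\,r(r-1)+1.$$
Round $x$ to $w$ by Lemma 7. For any neighbours $u,v$,
$$|\sigma_w(u)-\sigma_w(v)|>s-2\rho=0.$$
The choice $\rho=r$ gives (a), and the choice $\rho=\lceil K\sqrt r\rceil+1$ gives (b). ∎

## 6. What remains open

We do not determine the optimal number of weights in either problem. For weak weightings of uniform hypergraphs, the optimal absolute constant now lies between $3$ and $27$, and the conjecture of [3] that it equals $3$ remains open. For strong weightings of twin-free $r$-uniform hypergraphs, the optimal $k(r)$ now satisfies
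$$(1-o(1))\,r^2\le k(r)\le Cr^{5/2}.$$
Lemma 6 achieves unit separation with real weights in an interval of length $2r(r-1)$, so the extra factor $\sqrt r$ in our bound comes entirely from rounding.
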